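# Dold–Kan correspondences for generalized Reedy categories: an exact criterion and the full category of rooted trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the generalized Reedy categories whose standard modules give a Dold–Kan equivalence, over any commutative ring and with no finiteness or freeness hypothesis. For finite Hom-sets, we show that the module category is linearly equivalent to a product of module categories of finite groups, by any functor, exactly when certain 0–1 matrices are invertible. We then compute the normalized category of Li's category of all finite rooted trees, giving an integral basis, the composition law, and all Ext groups between costandard modules.

## 1. Introduction

Throughout, $k$ is a nonzero commutative ring. As in [Li1, Definition 2.1], a *generalized Reedy category* is a small skeletal category $\mathcal C$ with an ordinal-valued degree $d$ and wide subcategories $\mathcal C^+$ and $\mathcal C^-$ of *positive* and *negative* morphisms. Both contain the isomorphisms. Non-invertible positive morphisms raise degree, and non-invertible negative morphisms lower it. Every morphism factors as $ip$ with $i$ positive and $p$ negative, uniquely up to an automorphism of the middle object. This definition is self-dual.

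A $\mathcal C$-module is a functor $\mathcal C\to k\text{-Mod}$. Put $G_x=\operatorname{Aut}(x)$ and $P_x=k\mathcal C(x,-)$. The *standard module* $\Delta_x$ is the quotient of $P_x$ by the span of the non-positive morphisms. Define
$$NM(x)=\operatorname{Hom}(\Delta_x,M),\qquad \mathcal E(x,y)=\operatorname{Hom}(\Delta_y,\Delta_x).$$
Thus $N$ is a functor $\mathcal C\text{-Mod}\to\mathcal E\text{-Mod}$. The standard modules are *orthogonal* if $\mathcal E(x,y)=0$ for $x\ne y$.

### 1.1. Previous results

The papers [Li1, Li2] assume finite Hom-sets, degrees in $\mathbb N$, and finitely many objects in each degree.

**Decomposition.** Suppose that $k$ is a field and every $k\mathcal C^-(y,x)$ is projective over $kG_x$. Then [Li1, Theorem 1.2] says that $N$ induces an equivalence $\mathcal C\text{-Mod}\simeq\prod_x kG_x\text{-Mod}$ if and only if the standard modules are orthogonal and $|\mathcal C^+(x,y)|=|\mathcal C^-(y,x)|$ for all $x,y$. Sufficient conditions in other settings are in [DLL, Str].

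**Projectivity.** The sequel [Li2] allows commutative rings, and assumes that $G_x$ acts freely on $\mathcal C^-(y,x)$. It shows that $\Delta_x$ is projective exactly when a linear system, with one unknown for each endomorphism of $x$, is solvable. Assuming that all standard modules are projective, it also characterizes when $N$ gives the product decomposition. General sufficient conditions for Dold–Kan type equivalences are in [LS, Wal, War].

For a finite regular semigroup, over a field whose characteristic divides the order of no maximal subgroup, Margolis and Steinberg [MS, §4] proved that all standard modules are projective exactly when the sandwich matrices are invertible on the appropriate side. Theorem A below is modelled on this result.

**Trees.** Li introduced a generalized Reedy category $\mathcal T$ of finite rooted trees and proved that its standard modules are projective generators [Li1, Theorem 1.4]. His uniform Dold–Kan theorem [Li1, Theorem 1.5] concerns subcategories satisfying two closure conditions (C0), (C1) and a connectivity condition (C2). For these, $\mathcal E$ has morphisms only between equal or adjacent degrees, and their ranks count certain components of a graph. Condition (C2) fails for $\mathcal T$, whose category $\mathcal E$ is not computed there.

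### 1.2. New results

For $p\in\mathcal C^-(y,x)$ and $i\in\mathcal C^+(x,y)$, let $\langle p,i\rangle\in kG_x$ be $pi$ if $pi$ is invertible, and $0$ otherwise. Extend this bilinearly. The same pairing is used in [DLL].

Let $Q(y,x)$ be a set of representatives of the $G_x$-orbits on $\mathcal C^-(y,x)$, with $Q(y,y)=\{1_y\}$. Put $Q(y)=\bigsqcup_xQ(y,x)$, and write $x_p$ for the target of $p$. Order $Q(y)$ by setting $q\le p$ if $q=rp$ with $r$ negative. Define
$$\sigma_{x,y}:k\mathcal C^+(x,y)\longrightarrow (kG_x)^{Q(y,x)},\qquad i\longmapsto(\langle p,i\rangle)_p .$$

**Theorem A.** *For any generalized Reedy category, the following are equivalent.*

1. *Every standard module is projective.*
2. *The standard modules generate $\mathcal C\text{-Mod}$.*
3. *$N:\mathcal C\text{-Mod}\to\mathcal E\text{-Mod}$ is an equivalence.*
4. *Every $Q(y)$ is finite and every $\sigma_{x,y}$ is surjective.*

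*In that case every negative morphism is a split epimorphism, and $P_y\cong\bigoplus_{p\in Q(y)}\Delta_{x_p}$. If moreover the Hom-sets are finite, then $\mathcal E(x,y)$ is a projective $k$-module of rank*
$$\sum_{p\in Q(y)}\mu(p,1_y)\,|\mathcal C^+(x,x_p)|,$$
*where $\mu$ is the Möbius function of $Q(y)$.*

In particular, freeness of the $G_x$-actions and finiteness of $Q(y)$ are consequences of projectivity.

When the Hom-sets are finite, let $S_{x,y}$ be the matrix with rows indexed by $\mathcal C^-(y,x)$ and columns by $\mathcal C^+(x,y)$, whose $(p,i)$ entry is $1$ if $pi=1_x$ and $0$ otherwise.

**Theorem B.** *Suppose that the Hom-sets of $\mathcal C$ are finite. The conditions of Theorem A hold if and only if every $S_{x,y}$ is surjective over $k$. The standard modules are orthogonal if and only if every $S_{x,y}$ is injective over $k$. Moreover, the following are equivalent.*

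- (a) *$N$ induces an equivalence $\mathcal C\text{-Mod}\simeq\prod_xkG_x\text{-Mod}$.*
- (b) *There is some $k$-linear equivalence $\mathcal C\text{-Mod}\simeq\prod_\beta kH_\beta\text{-Mod}$, for some family of finite groups $H_\beta$.*
- (c) *For each $x$ there is a function $\lambda_x:\mathcal C(x,x)\to k$ such that the matrix $(\lambda_x(gf))_{g\in\mathcal C(y,x),\,f\in\mathcal C(x,y)}$ is invertible for every $y$.*
- (d) *Every $S_{x,y}$ is square, with determinant invertible in $k$.*
- (e) *$|\mathcal C^+(x,y)|=|\mathcal C^-(y,x)|$ for all $x,y$, and the standard modules are orthogonal over $k/\mathfrak m$ for every maximal ideal $\mathfrak m$.*

Over a field, (a)⇔(e) is [Li1, Theorem 1.2] with the projectivity hypothesis removed. The implication (b)⇒(a) says that when $N$ fails to give a decomposition, no other linear functor gives one.

For trees, call a vertex *bound* if it is a child of the root or an only child. Call an embedding *tight* if its image contains every bound vertex of its target. The vertices outside the image are its *holes*.

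**Theorem C.** *For $\mathcal T$, the module $\mathcal E(B,A)$ is free, with a basis $[f]$ indexed by the tight embeddings $f:B\to A$. Composition is given by the cancellation-free formula (4.2). The same holds for every subcategory satisfying (C0) and (C1), with no need for (C2).*

Let $\nabla_A$ be the costandard $\mathcal T$-module. It corresponds under $N$ to the regular representation $kG_A$ placed at $A$.

**Theorem D.** *The $k$-module $\operatorname{Ext}^i_{\mathcal T}(\nabla_B,\nabla_A)$ is free, of rank given by (5.1). It vanishes unless*
$$i\le |A|-|B|\le 2i,$$
*and both bounds are attained for every $i$. The category $\mathcal E$ is generated by the $[f]$ with at most two holes. Over a field of characteristic zero, its defining relations have degree at most four. Neither number can be lowered.*

Here morphisms $B\to A$ have degree $|A|-|B|$. We will see that $\mathcal E$ has nonzero morphisms of arbitrarily large degree, so the adjacent-degree conclusion of [Li1, Theorem 1.5] is false for $\mathcal T$. Theorem D is its sharp replacement.

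## 2. Proof of Theorem A

If a morphism factors through $z$, then the middle object of its Reedy factorization has degree at most $d(z)$. Indeed, given $gh$, write $h=ip$ and $gi=i'p'$; then $gh=i'(p'p)$. Hence a morphism with source $x$ is non-positive exactly when it factors through a degree less than $d(x)$. The dual statement holds for non-negative morphisms with target $x$.

By Yoneda's lemma,
$$NM(x)=\{m\in M(x): pm=0\text{ for all non-invertible negative }p\text{ with source }x\}.$$
Every non-positive morphism kills $NM(x)$. In particular $\mathcal E(x,y)=N\Delta_x(y)$ is a submodule of $k\mathcal C^+(x,y)$, and composition in $\mathcal E$ is composition in $k\mathcal C^+$. Taking an object of least degree in the support of $M$ shows that
$$NM=0\ \Longrightarrow\ M=0. \tag{2.1}$$

For a $kG_x$-module $V$, let $(\nabla_xV)(y)$ consist of the $G_x$-equivariant functions $\mathcal C(y,x)\to V$ that vanish on non-negative morphisms. This is a $\mathcal C$-module under $(f\phi)(h)=\phi(hf)$. We have
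$$N(\nabla_xV)(x)=V,\qquad N(\nabla_xV)(y)=0\quad(y\ne x). \tag{2.2}$$
The first equality holds because $\nabla_xV$ vanishes in degrees below $d(x)$. The second follows from $\phi(p)=(p\phi)(1_x)$. We write $\nabla_x$ for $\nabla_x(kG_x)$.

**Lemma 2.1.** *Fix an object $y$ and an ordinal $\alpha$. Suppose that only finitely many elements of $Q(y)$ have target of degree less than $\alpha$. List them as $p_j:y\to x_j$, for $1\le j\le n$, with $d(x_j)$ nondecreasing. Suppose that each $\sigma_{x_j,y}$ is surjective, and choose $s_j\in k\mathcal C^+(x_j,y)$ with $\langle p_l,s_j\rangle=\delta_{lj}$ whenever $x_l=x_j$. Then, for every module $M$, each $m\in M(y)$ has a unique expression*
$$m=m'+\sum_j s_jv_j,\qquad v_j\in NM(x_j),\qquad p_1m'=\dots=p_nm'=0 .$$

*Proof.* If $l\le j$, every non-invertible morphism $x_j\to x_l$ is non-positive. Hence
$$p_ls_jv=\delta_{lj}v\qquad(l\le j,\ v\in NM(x_j)). \tag{2.3}$$

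Put $m_0=m$, $v_j=p_jm_{j-1}$ and $m_j=m_{j-1}-s_jv_j$. Suppose inductively that $p_1,\dots,p_{j-1}$ kill $m_{j-1}$. If $r$ is a non-invertible negative morphism with source $x_j$, then $rp_j$ lies in the orbit of some $p_l$ with $l<j$. So $rv_j=0$, and thus $v_j\in NM(x_j)$. By (2.3), $p_1,\dots,p_j$ kill $m_j$. Taking $m'=m_n$ proves existence.

For uniqueness, apply $p_1,p_2,\dots$ in turn to an expression for $0$. By (2.3) this gives $v_1=0$, then $v_2=0$, and so on. ∎

**(4)⇒(1) and (3).** Apply the lemma with $\alpha=d(y)+1$. Then $p_n=1_y$, so $m'=0$. Thus $M(y)\cong\bigoplus_{p\in Q(y)}NM(x_p)$, naturally in $M$. By Yoneda's lemma, $P_y\cong\bigoplus_p\Delta_{x_p}$. The standard modules are therefore finitely generated projective generators, and (3) is the Morita theorem for rings with several objects.

**(3)⇒(2).** An equivalence is faithful.

**(1)⇒(2).** Let $M'\subseteq M$ be generated by all the $NM(x)$. Since $N$ is exact, $N(M/M')=0$. By (2.1), $M'=M$.

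**(2)⇒(4).** Fix $y$. Put $V_x=k\mathcal C^-(y,x)$ and $M=\prod_x\nabla_xV_x$. Let $\phi\in M(y)$ be the tautological element, given by $\phi_x(p)=p$ for negative $p$. By (2.2), $NM(x)=V_x$. By (2), $\phi$ is a finite sum $\sum_j i_jv_j$ with $i_j\in\mathcal C^+(x_j,y)$ and $v_j\in V_{x_j}$. Evaluating at $p\in\mathcal C^-(y,x)$ gives
$$p=\sum_{j:\,x_j=x}\langle p,i_j\rangle\, v_j\qquad\text{in }k\mathcal C^-(y,x). \tag{2.4}$$

It follows that the orbit of $p$ meets the support of some $v_j$. So $Q(y)$ is finite. It also follows that some $pi_j$ is invertible. So $p$ is a split epimorphism, and its stabilizer in $G_x$ is trivial.

Thus $V_x$ is a free $kG_x$-module with basis $Q(y,x)$. For $x_j=x$, write $v_j=\sum_q a_{jq}q$ with $a_{jq}\in kG_x$, and put $s_q=\sum_{j:\,x_j=x} i_ja_{jq}$. Comparing coefficients in (2.4) gives $\langle p,s_q\rangle=\delta_{pq}$ for $p,q\in Q(y,x)$. Since $\sigma_{x,y}$ is right $kG_x$-linear, it is surjective.

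**The rank formula.** Each $p\in Q(y)$ is an epimorphism, so composition with $p$ identifies $Q(x_p)$ with $\{q\in Q(y):q\le p\}$. The decomposition above, applied to $M=\Delta_x$, gives
$$k\mathcal C^+(x,x_p)\cong\bigoplus_{q\le p}\mathcal E(x,x_q).$$
The summands are finitely generated projective. Take ranks at any prime of $k$ and apply Möbius inversion. ∎

## 3. Proof of Theorem B

**Surjectivity.** The coefficient of $g\in G_x$ in $\langle p,i\rangle$ is the $(g^{-1}p,i)$ entry of $S_{x,y}$. Hence $S_{x,y}$ and $\sigma_{x,y}$ have the same kernel. If either is surjective, then every $p\in\mathcal C^-(y,x)$ has a positive section $i$. In that case $G_x$ acts freely on $\mathcal C^-(y,x)$, and the two maps coincide up to relabelling.

The endomorphism $ip$ determines the orbit of $p$, and $\mathcal C(y,y)$ is finite. So only finitely many elements of $Q(y)$ have a positive section. This proves the first assertion.

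**Injectivity.** Let $K$ be the kernel of the map $\Delta_x\to\nabla_x$ corresponding to $1\in kG_x$. Then $K(y)=\ker S_{x,y}$ and $K(x)=0$. By (2.2), $NK(y)=\mathcal E(x,y)$ for $y\ne x$. The second assertion now follows from (2.1).

These two assertions give (d)⇒(a). They also give (d)⇔(e), because a square matrix is invertible over $k$ exactly when it is injective over every $k/\mathfrak m$. The implication (a)⇒(b) is trivial.

**(b)⇒(c).** Let $H$ be a finite group. For an endomorphism of a finitely generated projective $kH$-module, let $\operatorname{tr}$ be the coefficient of $1$ in its Hattori–Stallings trace. For two such modules $U,V$, the pairing
$$\operatorname{Hom}(V,U)\times\operatorname{Hom}(U,V)\to k,\qquad(g,f)\mapsto\operatorname{tr}(gf)$$
is perfect. This is clear for $U=V=kH$, and it passes to finite direct sums and to summands.

The functor $\operatorname{Hom}(P_x,-)$ preserves colimits. So an equivalence as in (b) sends $P_x$ to a family of finitely generated projective modules, almost all zero. Sum the traces over $\beta$ and use $\operatorname{Hom}(P_y,P_x)=k\mathcal C(x,y)$. This gives (c).

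**(c)⇒(d).** We use transfinite induction on $\alpha=d(x)$. Assume that $S_{z,y}$ is invertible whenever $d(z)<\alpha$. Let $J$ be the ideal of $k\mathcal C$ spanned by the morphisms that factor through a degree less than $\alpha$.

By the discussion of surjectivity, Lemma 2.1 applies to $\alpha$ and every $y$. Take $M=P_y$ and $m=1_y$, and put $e_y=\sum_j s_jv_j\in J(y,y)$. Every morphism in $J(y,-)$ factors through some $p_j$, so $fe_y=f$ for all $f\in J(y,-)$.

The matrices of $\mathcal C^{\mathrm{op}}$ are the transposes of those of $\mathcal C$. The same argument therefore gives $e'_y\in J(y,y)$ with $e'_yf=f$ for all $f\in J(-,y)$. Then $e'_y=e'_ye_y=e_y$. For any $f:y\to w$ we obtain
$$fe_y=e_wfe_y=e_wf .$$
So the idempotents $c_y=1-e_y$ commute with all morphisms, and $k\mathcal C=J\oplus c\,k\mathcal C$ as a sum of ideals.

Composites between these two ideals vanish. Hence the perfect pairing in (c) restricts to a perfect pairing between $c_xk\mathcal C(y,x)$ and $k\mathcal C(x,y)c_x$. These modules have bases $\{c_xp:p\in\mathcal C^-(y,x)\}$ and $\{ic_x:i\in\mathcal C^+(x,y)\}$. Since $c_x$ kills the non-invertible endomorphisms of $x$,
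$$\lambda_x(c_xpi)=\sum_{g\in G_x}S_{x,y}(p,ig^{-1})\,\lambda_x(c_xg).$$
Thus the invertible Gram matrix equals $S_{x,y}U$, where $U$ is the square matrix of $i\mapsto\sum_g\lambda_x(c_xg)\,ig^{-1}$. So $S_{x,y}$ is square and invertible. ∎

**Remark 3.1.** The idea of obtaining a decomposition from a Frobenius form comes from Steinberg's proof [Ste] of Kovács's theorem on matrix monoids. For finite-dimensional $\mathbb F_q$-vector spaces, take $\lambda_x=\psi\circ\operatorname{trace}$, where $\psi$ is a nontrivial additive character. The matrices in (c) are then character tables of the additive groups $\mathcal C(x,y)$. So each $\det S_{x,y}$ is invertible in $\mathbb Z[1/q]$, and Theorem B recovers Kuhn's theorem [Ku].

**Example 3.2.** Every finite 0–1 matrix $S$ occurs. Take a zero object and objects $x,y$, of degrees $0,1,2$. Besides identities and zero morphisms, take one morphism $i:x\to y$ for each column, one morphism $p:y\to x$ for each row, and the formal composites $ip$. Set $pi=1_x$ if $S(p,i)=1$, and $pi=0$ otherwise. This is a Reedy category with $S_{x,y}=S$, and its other matrices are $(1)$ or empty.

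Let $S$ have size $n+1\ge3$, with zeros on the diagonal and ones elsewhere. Then $\det S=\pm n$, so the module category decomposes exactly when $n$ is invertible in $k$. Over $\mathbb Z$ the standard modules are orthogonal and the cardinalities agree, but there is no decomposition. The residue fields in (e) are therefore necessary.

## 4. The normalized category of trees

A *forest* is a finite poset whose principal lower sets are chains. A *rooted tree* is a forest with a least element. An *embedding* is a map that preserves and reflects order; it need not preserve roots. The *height* of an embedding is the sum of the depths of the vertices in its image.

For a bound vertex $b$ of $A$, let $\pi_b:A\to A\setminus\{b\}$ send $b$ to its parent and fix the other vertices. Up to isomorphism, these are the admissible elementary contractions of [Li1]. Together with the isomorphisms they generate $\mathcal T^-$, while $\mathcal T^+$ consists of the embeddings. Therefore
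$$\mathcal E(B,A)=\{v\in k\mathcal T^+(B,A):\pi_bv=0\text{ in }\Delta_B\text{ for every bound }b\in A\}. \tag{4.1}$$

Partition $A$ into *segments*, the maximal chains $a_0<\dots<a_l$ in which each $a_j$ is the only child of $a_{j-1}$. All vertices of a segment have the same order relation to any vertex outside it. Every hole of a tight embedding is the bottom vertex of its segment.

Let $f:B\to A$ be tight. For each segment whose bottom $a_0$ is a hole, choose $j\in\{0,\dots,l\}$ and replace the values $a_1,\dots,a_j$ of $f$ by $a_0,\dots,a_{j-1}$. This moves the hole to $a_j$. Call the resulting embedding $f'$ a *slide* of $f$, and let $\operatorname{sgn}(f')$ be the product of the signs $(-1)^j$. Define
$$[f]=\sum_{f'\text{ a slide of }f}\operatorname{sgn}(f')\,f' .$$
The only tight slide of $f$ is $f$ itself. For chains of adjacent sizes, $[f]$ is the alternating sum of the coface maps. The composition law in Theorem C is
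$$[g]\circ[f]=\sum_{\substack{f'\text{ a slide of }f\\ gf'\text{ tight}}}\operatorname{sgn}(f')\,[gf']. \tag{4.2}$$

*Proof of Theorem C.* We first check that $[f]$ satisfies (4.1). Let $b$ be bound, with parent $a$. A slide whose image contains both $a$ and $b$ is killed by $\pi_b$, because the composite is not injective.

- If $b$ is an only child, then $a$ and $b$ lie in one segment. The remaining slides have the hole of that segment at $a$ or at $b$, and they cancel in pairs after applying $\pi_b$.
- Otherwise $a$ is the root and has at least two children. They all lie in $f(B)$, and so does $a$, because $f(B)$ has a least element. The segments of $a$ and $b$ then have no holes, so every slide is killed.

Next let $v=\sum c_gg\in\mathcal E(B,A)$ have $c_g=0$ for all tight $g$. We claim that $v=0$. If not, choose $g$ of maximal height with $c_g\neq0$. It misses some bound vertex $b$, so $\pi_bg$ is an embedding. Any other embedding $g'$ with $\pi_bg'=\pi_bg$ is obtained from $g$ by replacing the parent of $b$ by $b$. It has greater height, so $c_{g'}=0$. The coefficient of $\pi_bg$ in $\pi_bv$ is therefore $c_g\neq0$, contradicting (4.1).

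It follows that every $\sum c_gg\in\mathcal E(B,A)$ equals $\sum_{f\text{ tight}}c_f[f]$, and that the $[f]$ form a basis.

To compute $[g][f]$, it now suffices to find its tight terms. If $g'f'$ is tight, then $g'$ is tight, so $g'=g$. This proves (4.2). The embeddings $gf'$ are distinct, so there is no cancellation.

Finally, let $\mathcal D\subseteq\mathcal T$ satisfy (C0) and (C1). By [Li1, §5.3], $\mathcal D$ is a generalized Reedy category with projective standard modules, so Theorem A gives $\mathcal D\text{-Mod}\simeq\mathcal E_{\mathcal D}\text{-Mod}$. By its definition, $\mathcal D$ contains all embeddings between its objects, and each object either has all its contractions $\pi_b$ in $\mathcal D$ or receives no proper embedding in $\mathcal D$. In both cases (4.1) computes $\mathcal E_{\mathcal D}(B,A)$. So $\mathcal E_{\mathcal D}$ is a full subcategory of $\mathcal E_{\mathcal T}$. ∎

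Consequently, the adjacent-degree property holds for $\mathcal D$ **if and only if** every tight embedding between objects of $\mathcal D$ has at most one hole. For $\mathcal T$, let $A$ consist of a root whose only child carries $n\ge2$ leaves. That child is the only bound vertex. So $\mathcal E(\mathrm{pt},A)\cong k$, in degree $n+1$.

## 5. Proof of Theorem D

The complexes below have bases consisting of vertex sets, possibly labelled, oriented by an ordering up to even permutation. Differentials delete one vertex with the usual alternating signs, or dually add one. We repeatedly use the cone argument: if adding or removing one fixed vertex pairs off the whole basis, then the complex is contractible.

### 5.1. A complex of embeddings

Let $T,F$ be forests. A *cell* is a family $(X_b)_{b\in T}$ of nonempty chains in $F$ such that every choice of elements $x_b\in X_b$ is an embedding $T\to F$. Its dimension is $\sum_b(|X_b|-1)$. Let $W(T,F)$ be the integral chain complex on the cells, where a deletion that empties some $X_b$ gives zero. This is an analogue of Lovász's Hom complex of graphs.

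To *lower* an embedding is to replace one of its values by that value's parent, provided the result is an embedding. Let $\operatorname{Low}(T,F)$ be the set of embeddings that cannot be lowered.

**Lemma 5.1.** *The homology of $W(T,F)$ is concentrated in degree $0$, where it is free on $\operatorname{Low}(T,F)$.*

*Proof.* The *top* of a cell is the embedding $f(b)=\max X_b$. Filter the complex by the height of the top. The associated graded complex is a direct sum over embeddings $f$, with the summand for $f$ spanned by the cells with top $f$.

Suppose that $f(b)$ can be lowered to its parent $u$. We claim that adding $u$ to $X_b$, in any cell with top $f$, gives a cell. Let $x\in X_{b'}$.

- If $b'<b$, then $x\le f(b')<u$.
- If $b'>b$, then $x>f(b)>u$.
- If $b'$ and $b$ are incomparable, then $x\le u$ would give $x<f(b)$, and $u\le x$ would give $u\le f(b')$. Both are impossible.

This proves the claim, so the summand for $f$ is contractible.

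Suppose instead that $f$ cannot be lowered. If a cell with top $f$ had an element $x<f(b)$ in $X_b$, then replacing $f(b)$ by $x$ would give an embedding. So would replacing it by any vertex between $x$ and $f(b)$, including its parent. Hence the summand consists of the single $0$-cell $f$. The lemma follows. ∎

Lowering does not change the homology class. So repeated lowering of $f$ ends at a unique $\bar f\in\operatorname{Low}(T,F)$. For a subposet $F'\subseteq F$, let $\rho:\operatorname{Low}(T,F')\to\operatorname{Low}(T,F)$ be the map $f\mapsto\bar f$, and put
$$R(T;F,F')=\bigl(|\operatorname{Low}(T,F)|-|\operatorname{im}\rho|\bigr)+z\bigl(|\operatorname{Low}(T,F')|-|\operatorname{im}\rho|\bigr).$$
By the long exact sequence, $W(T,F)/W(T,F')$ has free homology with Poincaré polynomial $R(T;F,F')$.

### 5.2. The formula

Write $A^\circ$ for $A$ with its root removed. The *trunk* $t$ of $A$ is the set of vertices comparable with every vertex. It is a chain and a lower set. The forest $A\setminus t$ is either empty or has at least two components.

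Let $A_1,\dots,A_s$ be the components of $A\setminus t$, and let $B_1,\dots,B_r$ be those of $B^\circ$. Put $n=|A|-|B|$. We will prove that
$$\sum_h\operatorname{rank}\operatorname{Ext}^{\,n-h}(\nabla_B,\nabla_A)\,z^h=
\begin{cases}
1,& r=s=0,\\[2pt]
R(B^\circ;A^\circ,A\setminus t),& r=1,\\[2pt]
\displaystyle\sum_{w\in\mathfrak S_r}\prod_{j=1}^rR(B_j;A_{w(j)},A_{w(j)}^\circ),& r=s\ge2,\\[2pt]
0,&\text{otherwise.}
\end{cases}\tag{5.1}$$

We first describe the negative morphisms. Denote the root of $B$ by $0$.

**Lemma 5.2.** *A surjection $p:X\to B$ of rooted trees is negative if and only if $X_0=p^{-1}(0)$ is a lower set and the other fibres $(X_b)_{b\in B^\circ}$ form a cell.*

*Proof.* The condition says that $p$ preserves order and that incomparable vertices outside $X_0$ have incomparable images. This holds for each $\pi_b$, and it is closed under composition.

Conversely, suppose that $p$ satisfies the condition. If $p$ is injective, it is an isomorphism. If $|X_0|\ge2$, then $X_0$ contains a child $a'$ of the root. If $|X_b|\ge2$ for some $b\neq0$, let $a<a'$ be the two smallest elements of $X_b$. Every $v>a$ has $p(v)\ge b$, and hence $v\ge a'$. So $a'$ is the only child of $a$.

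In either of the last two cases, $a'$ is bound and $p=(p|_{X\setminus\{a'\}})\circ\pi_{a'}$. The restriction again satisfies the condition, so induction on $|X|$ completes the proof. ∎

**Step 1: a complex computing Ext.** Let $\mathcal X$ be the family of subsets of $A$ that meet $t$. Each of them is a rooted tree. For a $\mathcal T$-module $M$, form the Koszul-type complex
$$K_i(M)=\bigoplus_{X\in\mathcal X,\ |A\setminus X|=i}M(X),$$
whose differential is the signed sum of the maps $M(X)\to M(X\cup\{v\})$.

For a rooted tree $T$, the complex $K(\Delta_T)$ is a direct sum over embeddings $f:T\to A$. The summand for $f$ has basis $\{X\in\mathcal X:X\supseteq f(T)\}$. If $f$ is not surjective, there is a hole $v$ whose addition or removal preserves this family:

- If $f(T)$ meets $t$, take any hole.
- Otherwise $f(T)$ lies in one component of $A\setminus t$. Take $v$ in another component.

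So these summands are contractible. The remaining summands lie in degree $0$. The argument also shows that every proper embedding into $A$ factors through some $A\setminus\{v\}\in\mathcal X$.

Taking the coefficient of $1\in G_A$ identifies $\nabla_A(X)$ with the $k$-valued functions on $\mathcal T^-(X,A)$. By Yoneda's lemma, $\operatorname{Hom}(M,\nabla_A)$ consists of the linear forms on $M(A)$ that kill the images of all proper embeddings. Thus
$$\operatorname{Hom}(M,\nabla_A)=H^0(K(M)^*),$$
where $*$ denotes the $k$-dual.

Suppose that $M$ has $k$-free values, and choose a resolution $L_\bullet\to M$ by direct sums of standard modules. This is a projective resolution. Each $K(L_j)^*$ has cohomology only in degree $0$. Each $K_i(L_\bullet)\to K_i(M)$ is a free resolution of a free $k$-module, so it stays exact after dualizing. The double complex $K(L_\bullet)^*$ therefore gives
$$\operatorname{Ext}^i(M,\nabla_A)=H^i(K(M)^*).$$

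**Step 2: removing the root fibre.** Take $M=\nabla_B$. Then $K(M)^*=Z\otimes k$, where the integral complex $Z$ has as basis the negative morphisms $X\to B$ with $X\in\mathcal X$. Grade it by $h=|X|-|B|=n-i$.

For a cell $Y$ of $W(B^\circ,A^\circ)$, let $D(Y)$ be the set of vertices of $A$ that are not above or equal to any vertex of $Y$. It contains the root. By Lemma 5.2, the basis of $Z$ consists of the pairs $(X_0,Y)$, where $Y$ is such a cell and $X_0\subseteq D(Y)$ meets $t$. The differential deletes one vertex, and terms that are not basis elements are zero.

The cells with $D(Y)\not\subseteq t$ span a subcomplex of $W(B^\circ,A^\circ)$. Let $\overline W$ be the quotient. Define $\epsilon:Z\to\overline W$ by sending $(X_0,Y)$ to the class of $Y$ if $|X_0|=1$, and to zero otherwise. Up to a sign depending on the degree, this is a chain map. Indeed, if $|X_0|=2$ and $D(Y)\subseteq t$, then the two deletions from $X_0$ cancel under $\epsilon$, and the other cases are immediate.

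Filter both complexes by the dimension of $Y$. The graded piece of $Z$ at $Y$ is the complex of subsets of $D(Y)$ that meet $t$.

- If $D(Y)\not\subseteq t$, it is contractible, by the cone argument with a vertex of $D(Y)\setminus t$.
- If $D(Y)\subseteq t$, it is the chain complex of a nonempty simplex, and $\epsilon$ is its augmentation.

So $\epsilon$ is a quasi-isomorphism.

**Step 3: identifying $\overline W$.** Its basis consists of the cells $Y$ such that every vertex of $A\setminus t$ is above or equal to a vertex of $Y$.

If $r=0$, the only cell is the empty one. It survives exactly when $s=0$.

If $r=1$, each cell has a least vertex, and the cell survives exactly when that vertex lies in $t$. Hence $\overline W=W(B^\circ,A^\circ)/W(B^\circ,A\setminus t)$.

If $r\ge2$, each cell avoids $t$ and has exactly $r$ minimal vertices. It survives exactly when these are the roots of $A_1,\dots,A_s$. So $\overline W=0$ unless $r=s$, and in that case
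$$\overline W\cong\bigoplus_{w\in\mathfrak S_r}\ \bigotimes_{j=1}^r W(B_j,A_{w(j)})/W(B_j,A_{w(j)}^\circ).$$

By §5.1 and the Künneth formula, $Z$ has free homology, with Poincaré polynomial the right side of (5.1). Tensoring with $k$ proves (5.1) and the freeness assertion.

### 5.3. The bounds

Since $h\ge0$, a nonzero Ext group has $i\le n$.

For the other bound, we claim that a factor $R(T;F,F')$ in (5.1) has no $z$-term when $|F|\le|T|+1$. We must show that $\rho$ is injective. This is clear if $F'=F$, or if $T$ does not embed in $F'$. Otherwise $F$ is a rooted tree, $F'=F^\circ$, and the embeddings $T\to F'$ are isomorphisms.

In that case $T$ and $F$ have equally many leaves. Every embedding $f:T\to F$ then induces a bijection on leaves, sending $\ell$ to the unique leaf above or equal to $f(\ell)$. Lowering does not change this bijection, and an isomorphism $T\to F'$ is determined by it. This proves the claim.

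So each factor $z$ in (5.1) accounts for at least two of the $n$ additional vertices of $A$. Hence $n\ge2h$, which is $n\le2i$.

The bound $n=i$ is attained when $B$ is a point and $A$ is a chain with $i+1$ vertices. For the bound $n=2i$, let $B$ be a root carrying $i$ leaves, and form $A$ by attaching two new leaves to each of them. Then (5.1) equals $i!\,z^i$, so $\operatorname{Ext}^i$ has rank $i!$.

Finally, let $\mathfrak r\subset\mathcal E$ be the ideal of morphisms of positive degree. By (2.2), $N\nabla_B\cong\mathcal E(B,-)/\mathfrak r(B,-)$. For $A\not\cong B$ this gives
$$\operatorname{Ext}^1(\nabla_B,\nabla_A)\cong\operatorname{Hom}_k\bigl((\mathfrak r/\mathfrak r^2)(B,A),k\bigr).$$
By Theorem C, $\mathcal E$ is obtained by base change from $\mathbb Z$. Taking $k=\mathbb F_p$ for every prime $p$ shows that the finitely generated abelian group $(\mathfrak r/\mathfrak r^2)(B,A)$ vanishes when $n>2$. So $\mathcal E$ is generated in degrees at most two over every $k$.

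Over a field of characteristic zero, the algebras $kG_A$ are semisimple. Minimal generators and minimal relations over them are then dual to $\operatorname{Ext}^1$ and $\operatorname{Ext}^2$, so the relations have degree at most four. The examples with $n=2i$ for $i=1,2$ show that generators of degree two and relations of degree four are needed. ∎
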